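\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathrel{R}}
\newcommand{\RP}{\mathrel{P}}
\newcommand{\RC}{\mathrel{R_C}}
\newcommand{\N}{\mathbb{N}}

\title{On Rationalizable Choice\\ from Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider choice functions that are defined on an arbitrary family of menus. \citet{Ric66} has characterized those that are rationalized by a weak order. For acyclic, quasi-transitive, and maximal-element rationalizability, the known characterizations contain an existential clause: they postulate an unobserved reason for every rejection. We determine when this clause can be removed. If all menus are finite, we give explicit axioms, testable in polynomial time, that characterize rationalizability by acyclic relations, by interval orders, and by semiorders. Quasi-transitive and maximal-element rationalizability, by contrast, are NP-complete. If menus may be infinite, all five notions are complete analytic, already for countably many alternatives and menus. In the original generality of the problem, the existential clause is therefore unavoidable, and this conclusion needs no complexity assumption.
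\end{abstract}

\noindent\textbf{Keywords}: Choice theory, Revealed preference, Acyclicity, Quasi-transitivity, Semiorders

\section{Introduction}
\label{sec:intro}

Revealed preference theory asks which observed choices can be explained by the maximization of a preference relation. When choices from all finite sets are available, the answer is known for every standard degree of rationality. \citet{Sen71} has dealt with acyclic relations, \citet{Sch76} with quasi-transitive ones, and \citet{JL73}, \citet{Fis75}, and \citet{Sch76} with semiorders and interval orders. These results rely on the fact that choices from two-element sets disclose the relation. Actual data rarely have this form.

For arbitrary families of menus, \citet{Ric66,Ric71} has settled the two extreme cases, in which the relation is a weak order or is entirely unrestricted. \citet{BSS05a} added relations that are consistent in the sense of Suzumura. Each of these theorems compares the data with a closure of the revealed preference relation. Acyclicity, quasi-transitivity, and completeness have no such closure, because a rejection does not disclose which alternative was responsible for it. For these notions, \citet{BSS05b,BSS06} have given necessary conditions, sufficient conditions, and characterizations on special domains. \citet{BS05,BS10} then obtained characterizations on all domains. Their conditions, however, demand that \emph{there exist} a suitable function that assigns a responsible alternative to every rejection. To our knowledge, it has remained open whether this existential clause can be dispensed with.

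The purpose of this paper is to answer this question. We obtain the following results.
\begin{itemize}
\item For finite menus, acyclic rationalizability is characterized by a local version of Richter's V-axiom (Theorem~\ref{thm:acyclic}). Axioms of the same form characterize rationalizability by interval orders (Theorem~\ref{thm:interval}) and by semiorders (Theorem~\ref{thm:semi}). The universe and the family of menus are arbitrary.
\item Quasi-transitive rationalizability and maximal-element rationalizability are NP-complete (Theorem~\ref{thm:np}). Unless $\mathrm{NP}=\mathrm{coNP}$, they admit no axiom whose violations can be verified efficiently.
\item For possibly infinite menus, each of these notions is complete analytic (Theorem~\ref{thm:analytic}). None of them is characterized by axioms that are free of existential clauses, in a broad sense made precise in Definition~\ref{def:universal} (Corollary~\ref{cor:noaxiom}).
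\end{itemize}
We also cover the variants of acyclic and quasi-transitive rationalizability in which greatest elements of a possibly incomplete relation are chosen. Table~\ref{tab:overview} gives an overview. The difficulty of a notion is not monotone in its strength: partial orders are hard, although they lie between two tractable classes.

\begin{table}[tb]
\centering
\begin{tabular}{lll}
\toprule
Rationalizing relation & Finite menus & Arbitrary menus\\
\midrule
\multicolumn{3}{l}{\emph{Maximal elements are chosen}}\\
\quad weak order & \citet{Ric66} & \citet{Ric66}\\
\quad semiorder & level axiom & complete analytic\\
\quad interval order & benchmark axiom & complete analytic\\
\quad partial order & NP-complete & complete analytic\\
\quad acyclic & local V-axiom & complete analytic\\
\quad asymmetric & NP-complete & complete analytic\\
\midrule
\multicolumn{3}{l}{\emph{Greatest elements are chosen}}\\
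\quad quasi-transitive & NP-complete & complete analytic\\
\quad acyclic & weak local V-axiom & complete analytic\\
\quad unrestricted & \citet{Ric71} & \citet{Ric71}\\
\bottomrule
\end{tabular}
\caption{Rationalizability on arbitrary domains. Entries without a reference are proved in this paper.}
\label{tab:overview}
\end{table}

The algorithms behind our positive results use known techniques. Theorems~\ref{thm:acyclic} and~\ref{thm:interval} rest on greedy elimination, which appears in scheduling with AND/OR constraints \citep{MSS04} and which \citet{dCR21} have applied to limited choice data. Theorem~\ref{thm:semi} rests on the iterative method for max-atom constraints \citep{BNR08}. NP-hardness has been shown for other models of choice by \citet{AB10}, \citet{Dem11}, and \citet{dCR21}.

Section~\ref{sec:prelim} introduces the model. Section~\ref{sec:axioms} contains the characterizations for finite menus. Section~\ref{sec:clauses} shows that existential clauses are needed in the remaining cases.

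\section{Preliminaries}
\label{sec:prelim}

Let $U$ be a nonempty universe of alternatives and $\mathcal D$ a family of nonempty subsets of $U$, called \emph{menus}. A \emph{choice function} $C$ assigns to each menu $S$ a nonempty set $C(S)\subseteq S$. The elements of $C(S)$ are \emph{chosen} from $S$, and those of $S\setminus C(S)$ are \emph{rejected} from $S$. The \emph{revealed preference relation} is given by
\[
x\RC y \quad\text{iff}\quad x\in C(S)\text{ and }y\in S\text{ for some }S\in\mathcal D.
\]

An asymmetric relation $P$ on $U$ is \emph{acyclic} if there is no cycle $x_1\RP x_2\RP\cdots\RP x_k\RP x_1$. It is a \emph{partial order}, an \emph{interval order}, or a \emph{weak order} if, for all $x,y,z,w\in U$,
\begin{align}
x\RP y\text{ and }y\RP z &\ \text{ imply }\ x\RP z, \tag{partial order}\\
x\RP y\text{ and }z\RP w &\ \text{ imply }\ x\RP w\text{ or }z\RP y, \tag{interval order}\\
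x\RP y &\ \text{ implies }\ x\RP z\text{ or }z\RP y. \tag{weak order}
\end{align}
A \emph{semiorder} is an interval order in which $x\RP y\RP z$ implies $x\RP w$ or $w\RP z$. Weak orders, semiorders, interval orders, partial orders, and acyclic relations form an increasing sequence of classes. We use two representation theorems for finite sets. A relation $P$ is an interval order if and only if there are real functions $l\le r$ such that $x\RP y$ iff $l(x)>r(y)$ \citep{Fis70}. It is a semiorder if and only if there is a real function $u$ such that $x\RP y$ iff $u(x)>u(y)+1$ \citep{SS58}. In both cases, the ``if'' direction also holds for infinite sets.

We say that $y$ \emph{dominates} $x$ if $y\RP x$. An asymmetric relation $P$ \emph{rationalizes} $C$ if, for every menu $S$, the set $C(S)$ consists of the elements of $S$ that are not dominated by any element of $S$. Equivalently,
\begin{gather}
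x\RC y\text{ implies that $y$ does not dominate $x$, and}\label{eq:one}\\
\text{every alternative rejected from a menu $S$ is dominated by some }y\in S.\label{eq:two}
\end{gather}
Rationalizability by some asymmetric relation is known as \emph{maximal-element rationalizability}, and rationalizability by a partial order as \emph{quasi-transitive rationalizability}.

A second tradition uses greatest elements. An arbitrary relation $R$ \emph{G-rationalizes} $C$ if, for every menu $S$,
\[
C(S)=\{x\in S\colon x\R y\text{ for all }y\in S\}.
\]
In this case, $R_C\subseteq R$. We call $R$ \emph{acyclic} if its strict part is acyclic, and \emph{quasi-transitive} if its strict part is a partial order. If $P$ rationalizes $C$, then the complete relation defined by ``$x\R y$ iff not $y\RP x$'' has strict part $P$ and G-rationalizes $C$. The following lemma gives a partial converse.

\begin{lemma}
\label{lem:strict}
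Suppose that at most one alternative is rejected from each menu and that every rejected alternative is chosen from some other menu. If $R$ G-rationalizes $C$, then the strict part $P$ of $R$ rationalizes $C$.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:one} follows from $R_C\subseteq R$. For~\eqref{eq:two}, let $x$ be rejected from $S$. Then $x\R y$ fails for some $y\in S$. Since $x$ is chosen from some menu, $x\R x$ and thus $y\ne x$. Hence $y\in C(S)$, which gives $y\R x$ and $y\RP x$.
\end{proof}

\citet{Ric71} has shown that $C$ is G-rationalizable if and only if, for all menus $S$ and $x\in S$,
\[
x\RC y\text{ for all }y\in S\quad\text{implies}\quad x\in C(S). \tag{V-axiom}
\]
When $R_C$ is replaced with its transitive closure, the same condition characterizes rationalizability by a weak order \citep{Ric66}. Neither theorem restricts $U$ or $\mathcal D$.

\section{Local Axioms for Finite Menus}
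\label{sec:axioms}

Throughout this section, all menus are finite, while $U$ and $\mathcal D$ may be infinite. The axioms below share one idea. Although the data need not disclose any particular strict preference, every finite part of the data has to contain an alternative that could be the best one in that part.

We first observe that it suffices to construct relations on finite sets.

\begin{lemma}
\label{lem:compact}
Fix one of the notions in Table~\ref{tab:overview}. Suppose that, for every nonempty finite $W\subseteq U$, the restriction of $C$ to the menus contained in $W$ is rationalizable in this sense by a relation on $W$. Then $C$ is rationalizable in this sense.
\end{lemma}
\begin{proof}
Introduce a propositional variable for each ordered pair of alternatives, stating that the pair belongs to the relation. Membership in the required class of relations is expressed by a set of propositional formulas. For each finite menu $S$, one further formula expresses that the relation selects $C(S)$ from $S$. Any finitely many of these formulas involve only a finite set $W$ of alternatives and are satisfiable by assumption. The compactness theorem of propositional logic yields the claim.
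\end{proof}

\subsection{Acyclic Relations}

If $x$ is best in a set $A$, then only alternatives outside of $A$ can be responsible for a rejection of $x$. This leads to the following strengthenings of the V-axiom.

\begin{definition}[Local V-axiom]
A choice function $C$ satisfies the \emph{local V-axiom} if every nonempty finite $A\subseteq U$ contains an alternative $x$ such that, for all menus $S$ with $x\in S$,
\[
x\RC y\text{ for all }y\in S\setminus A\quad\text{implies}\quad x\in C(S).
\]
It satisfies the \emph{weak local V-axiom} if the same holds when $S\setminus A$ is replaced with $S\setminus\{y\in A\colon y\RC x\}$.
\end{definition}

\paragraph{Example.}
Let $U=\mathbb Z_7$, with menus $S_i=\{i,i+1,i+3\}$ and choices $C(S_i)=\{i+1,i+3\}$. Then $x\RC y$ if and only if $y-x\notin\{1,3\}$. The relation in which $i+1$ dominates $i$ for every $i$ rationalizes $C$. So does the relation in which $i+3$ dominates $i$ for every $i$. Hence the V-axiom holds, and no single strict preference is implied by the data. Nevertheless, the local V-axiom fails for $A=U$, because every alternative is rejected from some menu.

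\begin{theorem}
\label{thm:acyclic}
Let $C$ be a choice function with finite menus.
\begin{enumerate}[label=(\roman*)]
\item $C$ is rationalized by an acyclic relation if and only if it satisfies the local V-axiom.
\item $C$ is G-rationalized by an acyclic relation if and only if it satisfies the weak local V-axiom.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with (i). Let the acyclic relation $P$ rationalize $C$, and let $A$ be nonempty and finite. Pick $x\in A$ that is not dominated by any element of $A$. If $x$ is rejected from $S$, then $y\RP x$ for some $y\in S$. This $y$ lies outside of $A$, and $x\RC y$ fails by~\eqref{eq:one}. Thus $x$ is as required.

Conversely, assume the local V-axiom and let $W$ be a set of $n$ alternatives. For $i=1,\dots,n$, let $x_i$ be the alternative that the axiom provides for $A_i=W\setminus\{x_1,\dots,x_{i-1}\}$. Define
\[
x_j\RP x_i\quad\text{iff}\quad j<i\text{ and not }x_i\RC x_j.
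\]
This relation is acyclic and satisfies~\eqref{eq:one}. If $x_i$ is rejected from a menu $S\subseteq W$, then there is $y\in S\setminus A_i$ for which $x_i\RC y$ fails. Since $y=x_j$ for some $j<i$, we have $y\RP x_i$. Hence~\eqref{eq:two} holds for the menus contained in $W$, and Lemma~\ref{lem:compact} applies.

For (ii), let $R$ G-rationalize $C$ and have an acyclic strict part $P$. Again, pick $x\in A$ that is not dominated by any element of $A$. If $x$ is rejected from $S$, then $x\R y$ fails for some $y\in S$, and so does $x\RC y$. Moreover, $y\RC x$ would imply $y\RP x$ and hence $y\notin A$. Thus $x$ is as required.

Conversely, enumerate $W$ as above, now using the weak local V-axiom. For $y\in W$, define
\[
x_i\R y\quad\text{iff}\quad x_i\RC y,\ \text{ or }\ y\in A_i\text{ and }y\RC x_i.
\]
Let $S\subseteq W$ be a menu. Every element of $C(S)$ is a greatest element of $S$, and every greatest element $x_i$ of $S$ belongs to $C(S)$ by the choice of $x_i$. To see that $R$ is acyclic, let $i<j$ and $x_j\R x_i$. Since $x_i\notin A_j$, we have $x_j\RC x_i$. Since $x_j\in A_i$, this gives $x_i\R x_j$. Strict preferences therefore always lead from smaller to larger indices. Lemma~\ref{lem:compact} completes the proof.
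\end{proof}

The classic theorem for the full domain is a special case. Recall that $C$ satisfies $\alpha$ if $C(S)\cap T\subseteq C(T)$ for all $T\subseteq S$, and $\gamma$ if $C(S)\cap C(T)\subseteq C(S\cup T)$. Both conditions follow directly from rationalizability. Conversely, assume both and pick $x\in C(A)$. If $x\in S$ and $x\RC y$ for all $y\in S\setminus A$, then $\alpha$ shows that $x$ is chosen from $S\cap A$ and from $\{x,y\}$ for each such $y$. By $\gamma$, it is chosen from $S$. Hence the local V-axiom holds.

\begin{corollary}[\citealp{Sen71}]
If $\mathcal D$ consists of all nonempty finite subsets of $U$, then $C$ is rationalized by an acyclic relation if and only if it satisfies $\alpha$ and $\gamma$.
\end{corollary}

\subsection{Interval Orders}

For interval orders, it is more convenient to compare menus than alternatives. We say that a menu $S$ is \emph{more demanding} than a menu $T$ if some alternative is chosen from $T$ and rejected from $S$.\footnote{Such comparisons are natural in threshold models of choice; see \citet{ABM07} for these models.}

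\begin{definition}[Benchmark axiom]
Let $\mathcal A$ be a family of menus. An alternative $y$ is a \emph{benchmark} of $\mathcal A$ if $y$ is chosen from some menu in $\mathcal A$ and no menu in $\mathcal A$ is more demanding than a menu in $\mathcal A$ that contains $y$. A choice function satisfies the \emph{benchmark axiom} if every nonempty finite family of menus has a benchmark.
\end{definition}

\begin{theorem}
\label{thm:interval}
A choice function with finite menus is rationalized by an interval order if and only if it satisfies the benchmark axiom.
\end{theorem}
\begin{proof}
Let the interval order $P$ rationalize $C$, and let $\mathcal A$ be a nonempty finite family of menus with union $W$. Represent $P$ on $W$ by $l\le r$, and pick $y\in W$ with maximal $l(y)$. Every $x\in W$ with $r(x)\ge l(y)$ is undominated in $W$ and is thus chosen from all menus in $\mathcal A$ that contain it. This applies to $y$ itself. It also applies to every alternative that is chosen from a menu in $\mathcal A$ containing $y$. Hence $y$ is a benchmark.

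Conversely, assume the benchmark axiom, let $W\subseteq U$ be finite, and let $\mathcal A_1$ be the family of menus contained in $W$. As long as $\mathcal A_i$ is nonempty, pick a benchmark $y_i$ of $\mathcal A_i$ and let $\mathcal A_{i+1}=\{S\in\mathcal A_i\colon y_i\notin S\}$. The alternatives $y_i$ are distinct, and $\mathcal A_{m+1}$ is empty for some $m\ge 0$. For $S\in\mathcal A_1$ and $x\in W$, let
\[
i(S)=\min\{i\colon y_i\in S\}\qquad\text{and}\qquad j(x)=\min\{i(T)\colon T\in\mathcal A_1,\ x\in C(T)\},
\]
where $j(x)=m+1$ if there is no such $T$. Note that $S\in\mathcal A_i$ if and only if $i\le i(S)$.

We claim that, for all $S\in\mathcal A_1$ and $x\in S$,
\begin{equation}
x\in C(S)\quad\text{iff}\quad j(x)\le i(S).\label{eq:threshold}
\end{equation}
The direction from left to right holds by definition. For the other direction, let $x\in C(T)$ with $i(T)\le i(S)$. Both $S$ and $T$ belong to $\mathcal A_{i(T)}$, and $T$ contains the benchmark $y_{i(T)}$. Hence $S$ is not more demanding than $T$, and $x\in C(S)$.

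Now let $r(x)=-j(x)$ for all $x\in W$, let $l(y_i)=-i$, and let $l(x)=-(m+1)$ for all remaining $x\in W$. The benchmark $y_i$ is chosen from some $T\in\mathcal A_i$, and this menu has $i(T)=i$. Thus $j(y_i)\le i$, and $l\le r$ holds everywhere. The largest value of $l$ on a menu $S$ is $-i(S)$. In the interval order represented by $l$ and $r$, an alternative $x\in S$ is therefore undominated in $S$ if and only if $j(x)\le i(S)$. The theorem follows from~\eqref{eq:threshold} and Lemma~\ref{lem:compact}.
\end{proof}

\subsection{Semiorders}

In a semiorder, one strict preference outweighs one indifference. The corresponding axiom thus has to count, which it does by placing alternatives on integer levels.

\begin{definition}[Level axiom]
A choice function $C$ satisfies the \emph{level axiom} if, for every nonempty finite $A\subseteq U$ and every $h\colon A\to\mathbb Z$, there is $x\in A$ such that
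\begin{enumerate}[label=(\roman*)]
\item $h(y)\ge h(x)$ for all $y\in A$ with $y\RC x$, and
\item whenever $x$ is rejected from a menu $S$, there is $y\in C(S)$ with $y\notin A$ or $h(y)\ge h(x)+2$.
\end{enumerate}
\end{definition}

The function $h$ is quantified universally. A single pair $(A,h)$ thus suffices to refute the axiom.

\begin{theorem}
\label{thm:semi}
A choice function with finite menus is rationalized by a semiorder if and only if it satisfies the level axiom.
\end{theorem}
\begin{proof}
Let the semiorder $P$ rationalize $C$, let $A$ and $h$ be given, and represent $P$ on $A$ by a function $u$ with threshold $1$. Among the maximizers of $u-h$, pick $x$ with minimal $h(x)$. For (i), let $y\in A$ with $y\RC x$. Then $u(y)\ge u(x)-1$. If $h(y)\le h(x)-1$, then $y$ would be a maximizer of $u-h$ on a lower level than $x$, a contradiction. For (ii), let $x$ be rejected from $S$. Since $S$ is finite and $P$ is a partial order, $x$ is dominated by some $y\in C(S)$. If $y\in A$, then $h(y)-h(x)\ge u(y)-u(x)>1$.

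Conversely, assume the level axiom. Let $W$ be a set of $n$ alternatives and $K=n+1$. We look for $u\colon W\to\mathbb Z$ such that every $x\in W$ meets the following two requirements.
\begin{enumerate}[label=(\alph*)]
\item $u(x)\le u(y)+K$ for all $y\in W$ with $y\RC x$.
\item If $x$ is rejected from a menu $S\subseteq W$, then $u(y)>u(x)+K$ for some $y\in C(S)$.
\end{enumerate}
Given such a function, the semiorder represented by $u/K$ satisfies~\eqref{eq:one} and~\eqref{eq:two} on $W$, and Lemma~\ref{lem:compact} applies.

Start with $u=0$. As long as some $x$ violates (a) or (b), pick such an $x$ and decrease $u(x)$ by $1$. At all times, every $x$ with $u(x)<0$ has one of the following properties.
\begin{enumerate}[label=(\alph*$'$)]
\item There is $y\in W$ with $y\RC x$ and $u(y)\le u(x)-K$.
\item There is a menu $S\subseteq W$ from which $x$ is rejected and such that $u(y)\le u(x)+K+1$ for all $y\in C(S)$.
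\end{enumerate}
Indeed, this is true directly after the most recent decrease of $u(x)$, and it remains true when other values decrease.

Assume for contradiction that, at some point, a value of $u$ is less than $-n(K+1)$. The set $\{0\}\cup u(W)$ has at most $n+1$ elements, so two consecutive elements $a<b$ of it satisfy $b-a>K+1$. Let $A=\{x\in W\colon u(x)\le a\}$. This set is nonempty, and $u$ is negative on it. Moreover, for $x\in A$, the alternatives $y$ in (a$'$) or (b$'$) belong to $A$. Since $|A|<K$, there is an integer $s$ such that $u(x)+s+1$ is not divisible by $K$ for any $x\in A$. Define
\[
h(x)=\left\lfloor\frac{u(x)+s}{K}\right\rfloor=\left\lfloor\frac{u(x)+s+1}{K}\right\rfloor\qquad\text{for }x\in A.
\]
If $x\in A$ has property (a$'$), then $h(y)\le h(x)-1$, and $x$ violates (i). If it has property (b$'$), then $C(S)\subseteq A$ and $h(y)\le h(x)+1$ for all $y\in C(S)$, and $x$ violates (ii). This contradicts the level axiom. Hence the procedure stops after at most $n^2(n+2)$ decreases, and the final function satisfies (a) and (b).
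\end{proof}

When $U$ is finite, the procedures in the three proofs can be run with $W=U$ on any choice function. In polynomial time, each of them returns either a rationalizing relation or an explicit violation of the respective axiom.

\section{Unavoidable Existential Clauses}
\label{sec:clauses}

We now show that the preceding results extend neither to the remaining notions nor to infinite menus. Both arguments use the same encoding of satisfiability.

A \emph{monotone formula} consists of a set $V$ of variables and two families of nonempty subsets of $V$, called \emph{positive} and \emph{negative clauses}. We assume that each variable occurs in some clause. The formula is \emph{satisfiable} if there is a truth assignment under which every positive clause contains a true variable and every negative clause contains a false one. The set $V$, the two families, and the clauses may be infinite.

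For a monotone formula $\varphi$, we define two choice functions. The alternatives of $C^1_\varphi$ are the variables, two further alternatives $\top$ and $\bot$, and one alternative $x_K$ for each clause $K$. Its menus and choices are as follows.
\begin{center}
\begin{tabular}{lll}
$S$ & $C^1_\varphi(S)$ &\\
\midrule
$\{v,\top,\bot\}$ & $\{\top,\bot\}$ & for each variable $v$\\
$K\cup\{x_K\}$ & $K$ & for each clause $K$\\
$\{x_K,\bot\}$ & $\{x_K,\bot\}$ & for each positive clause $K$\\
$\{x_K,\top\}$ & $\{x_K,\top\}$ & for each negative clause $K$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:partial}
The following are equivalent: $\varphi$ is satisfiable; $C^1_\varphi$ is rationalized by a partial order; $C^1_\varphi$ is G-rationalized by a quasi-transitive relation.
\end{lemma}
\begin{proof}
The last two statements are equivalent by Lemma~\ref{lem:strict} and the remark preceding it.

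Given a satisfying assignment, let $\top$ dominate the true variables and $\bot$ the false ones. For each positive clause $K$, let $x_K$ be dominated by $\top$ and by one true variable of $K$. For each negative clause $K$, let $x_K$ be dominated by $\bot$ and by one false variable of $K$. The only paths of length two are $\top\RP v\RP x_K$ for positive $K$ and $\bot\RP v\RP x_K$ for negative $K$. The relation is therefore a partial order, and it selects the prescribed set from each menu.

Conversely, let the partial order $P$ rationalize $C^1_\varphi$, and call $v$ true if $\top\RP v$. By the first row of the table, every false variable is dominated by $\bot$. By the second row, every clause $K$ contains a variable $v$ with $v\RP x_K$. If $K$ is positive and $v$ is false, then $\bot\RP x_K$ by transitivity, contradicting the third row. If $K$ is negative and $v$ is true, then $\top\RP x_K$, contradicting the fourth row. Hence the assignment satisfies $\varphi$.
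\end{proof}

For the second choice function, consider the pairs $(v,\{\top,\bot\})$ for variables $v$, the pairs $(\bot,K)$ for positive clauses $K$, and the pairs $(\top,K)$ for negative clauses $K$. For each such pair $(x,D)$, introduce a new alternative $z$ and two menus with
\[
C^2_\varphi(D\cup\{x,z\})=\{z\}\qquad\text{and}\qquad C^2_\varphi(\{x,z\})=\{x,z\}.
\]

\begin{lemma}
\label{lem:asym}
The formula $\varphi$ is satisfiable if and only if $C^2_\varphi$ is rationalized by an asymmetric relation.
\end{lemma}
\begin{proof}
Given a satisfying assignment, let $\top\RP v\RP\bot$ for each true variable and $\bot\RP v\RP\top$ for each false one. For every pair $(x,D)$, some element of $D$ then dominates $x$. In addition, let the alternative $z$ of this pair dominate all elements of $D$. The resulting relation is asymmetric. Since $z$ is undominated and does not dominate $x$, it rationalizes $C^2_\varphi$.

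Conversely, let the asymmetric relation $P$ rationalize $C^2_\varphi$. For every pair $(x,D)$, the second menu shows that $z$ does not dominate $x$. By the first menu, some element of $D$ does. Call $v$ true if $\top\RP v$. A positive clause contains a variable $v$ with $v\RP\bot$. By asymmetry, $v$ is not dominated by $\bot$, so it is dominated by $\top$ and is true. A negative clause contains a variable $v$ with $v\RP\top$, which is false by asymmetry.
\end{proof}

\subsection{Finite Menus}

A choice function on a finite universe is given by listing its menus and choices.

\begin{theorem}
\label{thm:np}
It is NP-complete to decide whether a choice function is rationalized by a partial order, whether it is G-rationalized by a quasi-transitive relation, and whether it is rationalized by an asymmetric relation. This holds even if all menus have at most five elements.
\end{theorem}
\begin{proof}
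A rationalizing relation can be verified in polynomial time, so the problems belong to NP. Satisfiability of finite monotone formulas with clauses of size at most three is NP-hard by the following standard reduction from 3-SAT. Regard each literal as a variable and each original clause as a positive clause, and add a negative clause for each pair of complementary literals. For such a formula $\varphi$, the functions $C^1_\varphi$ and $C^2_\varphi$ can be built in polynomial time and have menus of size at most five. The claim follows from Lemmas~\ref{lem:partial} and~\ref{lem:asym}.
\end{proof}

A violation of Richter's axioms, or of those in Section~\ref{sec:axioms}, is witnessed by an object of polynomial size that can be checked in polynomial time. An axiom with this property that characterizes one of the notions in Theorem~\ref{thm:np} would place an NP-complete problem in coNP. Hence no such axiom exists unless $\mathrm{NP}=\mathrm{coNP}$.\footnote{Some requirement of this kind is needed to make the question meaningful for finite menus. By Lemma~\ref{lem:compact}, every notion is characterized by the infinite list of all finite data sets that violate it. See \citet{CES17} for general results on axiomatizability.}

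\subsection{Infinite Menus}

Richter's theorems, and the problem as studied by \citet{BSS05b,BSS06}, allow infinite menus. Here we obtain an unconditional result for a much wider class of axioms.

\begin{definition}[Universal axiom]
\label{def:universal}
A \emph{universal axiom} is a statement of the form ``for all $Z_1,\dots,Z_m$, $\psi$ holds,'' where $m\ge0$. Each $Z_i$ ranges over relations or real-valued functions whose arguments are alternatives, menus, or integers. The statement $\psi$ is built from $x\in S$, $x\in C(S)$, equality, arithmetic, and evaluations of the $Z_i$. It may use connectives as well as universal and existential quantifiers over alternatives, menus, integers, and finite sequences of these.
\end{definition}

Thus a universal axiom may refer to transitive closures, to all subsets of the universe, and to all infinite sequences of menus. It may also assert the existence of finite configurations. What it may not assert is the existence of an infinite auxiliary object. Richter's axioms and those of Section~\ref{sec:axioms} are universal, whereas the conditions of \citet{BS05} are not.

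It suffices to consider countable data. Let $U=\N$. A \emph{data set} is a sequence $(S_n,C_n)_{n\in\N}$ of pairs with $\emptyset\ne C_n\subseteq S_n\subseteq\N$ such that $S_m=S_n$ implies $C_m=C_n$. It describes the choice function with $C(S_n)=C_n$. The data sets form a Borel subset of the Polish space $(2^\N\times2^\N)^\N$.

We need the following facts from descriptive set theory \citep[Sections 14 and 27.A]{Kec95}. A subset of a Polish space is \emph{analytic} if it is the projection of a Borel set, and \emph{coanalytic} if its complement is analytic. Coanalytic sets are closed under countable intersections and continuous preimages. A \emph{tree} is a set of finite sequences of natural numbers that is closed under initial segments. The set of trees with an infinite branch is \emph{complete analytic}: it is analytic, and every analytic subset of $\N^\N$ is a continuous preimage of it. No complete analytic set is coanalytic.

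In what follows, we assume that all trees contain the empty sequence $\rho$, called the root, and the sequence $(0)$. Adding these two nodes does not affect the existence of an infinite branch. For a node $t$ of a tree $T$, let $N(t)$ consist of the children of $t$ and, if $t\ne\rho$, the root. Then $N(t)$ is nonempty and does not contain $t$.

We define two choice functions $C^3_T$ and $C^4_T$. Their alternatives are the nodes $t\in T$ and a copy $t'$ of each node. For every $t\in T$, there are two menus.
\begin{center}
\begin{tabular}{lll}
$S$ & $C^3_T(S)$ & $C^4_T(S)$\\
\midrule
$\{t\}\cup\{s'\colon s\in N(t)\}$ & $S\setminus\{t\}$ & $S\setminus\{t\}$\\
$\{t,t'\}$ & $\{t\}$ & $\{t,t'\}$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:trees}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $T$ has an infinite branch.
\item $C^3_T$ is rationalized by an acyclic relation.
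\item $C^3_T$ is G-rationalized by an acyclic relation.
\item $C^4_T$ is rationalized by a semiorder.
\item $C^4_T$ is rationalized by an interval order.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (ii) and (iii) are equivalent by Lemma~\ref{lem:strict} and the remark preceding it, and (iv) implies (v).

Assume (i), and let $\rho=t_0,t_1,t_2,\dots$ be an infinite branch. Let $\sigma(t_n)=t_{n+1}$, and let $\sigma(t)=\rho$ for all nodes $t$ outside the branch. Then $\sigma(t)\in N(t)$ for all $t\in T$.

For (ii), let $t\RP t'$ and $\sigma(t)'\RP t$ for all $t\in T$. This relation rationalizes $C^3_T$. A cycle of it would yield a periodic point of $\sigma$. There is none, because every orbit of $\sigma$ eventually runs along the branch.

For (iv), let $u(t_n)=1-2^{-n-1}$, let $u(t)=0$ for nodes outside the branch, and let $u(t')=u(t)+1$ for all $t\in T$. Consider the semiorder represented by $u$. All values lie in $[0,2)$ and those of copies are at least $1$, so no copy is dominated. Moreover, $s'$ dominates $t$ if and only if $u(s)>u(t)$. Hence $t$ is dominated by $\sigma(t)'$ but not by $t'$, and the semiorder rationalizes $C^4_T$.

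It remains to derive (i) from (ii) and from (v). Let $P$ be a relation as in either statement. Write $t\to s$ if $s\in N(t)$ and $s'\RP t$. By the first row of the table, every node has a successor under $\to$. We claim that $\to$ has no cycle.

In case (ii), $t\to s$ implies $s\RP s'\RP t$, and the claim follows from the acyclicity of $P$. In case (v), let $D(t)$ be the set of alternatives that dominate $t$, and let $t\to s$. By the second row, $s'\notin D(s)$, whereas $s'\in D(t)$. If $y\RP s$, then the definition of an interval order, applied to $y\RP s$ and $s'\RP t$, gives $y\RP t$. Thus $D(s)$ is a proper subset of $D(t)$, and the claim follows again.

Now follow $\to$ from the root. Every step leads to a child or back to the root, and the latter would close a cycle. The resulting sequence is an infinite branch.
\end{proof}

\begin{theorem}
\label{thm:analytic}
For each of the following seven notions, the set of rationalizable data sets is complete analytic: rationalizability by a semiorder, by an interval order, by a partial order, by an acyclic relation, and by an asymmetric relation, as well as G-rationalizability by a quasi-transitive relation and by an acyclic relation.
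\end{theorem}
\begin{proof}
For each notion, the pairs consisting of a data set and a rationalizing relation on $\N$ are defined by countably many quantifications over natural numbers. They form a Borel set, whose projection is analytic.

For completeness, we assign to each tree $T$ a choice function that is rationalizable if and only if $T$ has an infinite branch. For semiorders, interval orders, and the two acyclic notions, this is achieved by Lemma~\ref{lem:trees}. For the other three notions, let $\varphi_T$ be the monotone formula with variables $p_t$ and $q_t$ for $t\in T$ and with
\begin{itemize}
\item the positive clause $\{p_\rho\}$,
\item the positive clause $\{q_t\}\cup\{p_s\colon s\text{ is a child of }t\}$ for each $t\in T$, and
\item the negative clause $\{p_t,q_t\}$ for each $t\in T$.
\end{itemize}
Given an infinite branch, we satisfy $\varphi_T$ by making $p_t$ true exactly on the branch and $q_t$ true exactly outside of it. Conversely, under a satisfying assignment, $p_\rho$ is true, and every node $t$ with $p_t$ true has a child $s$ with $p_s$ true. This yields an infinite branch. By Lemmas~\ref{lem:partial} and~\ref{lem:asym}, the functions $C^1_{\varphi_T}$ and $C^2_{\varphi_T}$ are as required.

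Finally, we turn each of the four constructions into a continuous map from trees to data sets. The alternatives that can occur come from a countable set that does not depend on $T$, and we identify them with positive integers. Likewise, the menus are indexed by a fixed countable set, which we identify with $\N$. Indices that belong to sequences outside of $T$ receive the pair $(\{0\},\{0\})$. This extra menu and the unused alternatives do not affect rationalizability: in the semiorder above, give the additional alternatives the value $0$, and in all other cases, leave them out of the dominance relation. Whether a given alternative belongs to $S_n$ or to $C_n$ depends on the membership of finitely many sequences in $T$. The maps are therefore continuous.
\end{proof}

\begin{corollary}
\label{cor:noaxiom}
None of the seven notions in Theorem~\ref{thm:analytic} is characterized on arbitrary domains by a universal axiom, or by countably many such axioms. This holds even if the universe and the family of menus are countable.
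\end{corollary}
\begin{proof}
Consider a universal axiom on data sets, and refer to menus by their indices. The tuple $(Z_1,\dots,Z_m)$ then ranges over a Polish space, subject to the Borel condition that indices of equal menus are treated alike. All quantifiers in $\psi$ range over countable sets, so $\psi$ defines a Borel set. The data sets that violate the axiom thus form an analytic set, and those that satisfy it form a coanalytic set. The same is true for countably many axioms. By Theorem~\ref{thm:analytic}, none of the seven sets of rationalizable data sets is coanalytic.
\end{proof}

\end{document}
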